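\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Free uniformly Lipschitzian group actions]{Free uniformly Lipschitzian
group actions \\ on infinite-dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite-dimensional real or complex Banach space. We prove that
the group of scalars of modulus one acts freely on $X$ by uniformly
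Lipschitzian mappings, with displacement growing linearly. Consequently, a
Banach space is finite-dimensional if and only if each of its Lipschitzian
involutions has a fixed point, and every infinite-dimensional complex Banach
space admits fixed-point-free Lipschitzian mappings of all periods $n\geq 2$.
Applications to finite groups and to rotative mappings are included.
\end{abstract}

\maketitle

\section{Introduction}

A mapping $T$ of a set into itself is called $n$-periodic if $T^{n}=I$, and an
involution if $T^{2}=I$. A classical theorem of P. A. Smith \cite{Sm} (see also
\cite[Chapter III]{Br}) says that every continuous involution of
$\mathbb{R}^{d}$ has a fixed point. V. Klee \cite{Kl} showed that
infinite-dimensional Hilbert space carries periodic homeomorphisms without
fixed points.

Metric restrictions bring the fixed points back. K. Goebel and
E. Z\l otkiewicz \cite{GoZl} proved that an $L$-Lipschitzian involution of a
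closed convex subset of a Banach space, bounded or not, has a fixed point if
$L<2$, and W. A. Kirk \cite{Ki} treated other periods. A. Wi\'{s}nicki and
J. Wo\'{s}ko \cite{WiWo} obtained the same bound $L<2$ for involutions of
hyperconvex spaces. They also found common fixed points for all uniformly
$L$-Lipschitzian group actions with bounded orbits on these spaces when
$L<\sqrt{2}$. All these theorems require $L$ to be small. It is an old question
whether, in a given infinite-dimensional space, any bound on $L$ is needed for
involutions; see \cite[Chapter 17]{GoKi} and \cite{KaKo}.

The corresponding question for Brouwer's theorem was settled for all spaces at
once. Y. Benyamini and Y. Sternfeld \cite{BeSt} constructed a fixed-point-free
Lipschitzian self-mapping of the unit ball of every infinite-dimensional normed
space, and P. K. Lin and Y. Sternfeld \cite{LiSt} did so for every noncompact
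convex set. These constructions do not give periodic mappings.

Examples of involutions have been found only recently, in spaces with a good
linear structure. Y. Zhang \cite{Zh} proved that the unit ball is bi-Lipschitz
equivalent to the unit sphere in every space containing a complemented copy of
$c_{0}$ or $\ell_{p}$, $1\leq p\leq\infty$, $p\neq 2$. A construction for
Hilbert space, due to Hamad, is reported in the same paper. The antipodal
mapping of the sphere then gives a fixed-point-free Lipschitzian involution of
the ball. For $\ell_{p}$ with $1<p<\infty$, $p\neq2$, an involution of the whole
space is obtained likewise from \cite[Theorem 2.9]{Zh}. This method cannot reach
all Banach spaces. As observed by Benyamini (see \cite{Zh}), the ball and the
sphere of the real space of W. T. Gowers and B. Maurey \cite{GoMa} are not
bi-Lipschitz equivalent.

In this paper we show that the Lipschitz version of Smith's theorem fails in
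\emph{every} infinite-dimensional Banach space $X$. The main result, Theorem
\ref{main}, gives a uniformly Lipschitzian action $\{T_{\zeta}:|\zeta|=1\}$ of
the unimodular scalars on $X$ and a number $\delta>0$ such that
\begin{equation*}
\|T_{\zeta}x-x\|\geq\delta\,|\zeta-1|\,(1+\|x\|),\qquad x\in X.
\end{equation*}
Thus $T_{-1}$ is a Lipschitzian involution without even approximate fixed
points. If $X$ is complex, we get a free action of the circle. The actions are
defined on the whole space; we do not settle the analogous problem for the unit
ball (see Remark \ref{open}).

As in Klee's work, the fixed point is pushed away to infinity. Here, however, no
homeomorphism between two different sets is constructed. In Section 2 we show
that any Lipschitz path of actions can be glued into a single action, and we
study one elementary path. In Section 3 we put such paths together so that the
glued action is free. Section 4 contains the consequences for periodic mappings,
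finite groups and rotative mappings.

Let us fix the notation. Throughout, $X$ is a Banach space over
$\K=\mathbb{R}$ or $\mathbb{C}$, and $\T=\{\zeta\in\K:|\zeta|=1\}$. Thus
$\T=\{-1,1\}$ in the real case. The Euclidean norm of $\ell_{2}^{d}$ is denoted
by $|\cdot|$, and $\Pi(\theta)=\theta/\max\{1,|\theta|\}$ is the nonexpansive
retraction of $\ell_{2}^{d}$ onto its unit ball.

\begin{definition}
An action $\{T_{g}:g\in G\}$ of a group $G$ on $X$ is uniformly
$L$-Lipschitzian if $\|T_{g}x-T_{g}y\|\leq L\|x-y\|$ for all $g\in G$ and
$x,y\in X$. It is free if $T_{g}$ has no fixed point for each $g\neq1$.
\end{definition}

For $p\in X$, the standard action of $\T$ with center $p$ is
\begin{equation*}
\sigma_{p}(\zeta)x=p+\zeta(x-p).
\end{equation*}

We need one deep result from the local theory of Banach spaces. G. Pisier
\cite{Pi} proved that a space which does not contain the spaces $\ell_{1}^{d}$
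uniformly is $K$-convex. By a theorem of T. Figiel and N. Tomczak-Jaegermann
\cite{FiTo}, an infinite-dimensional $K$-convex space contains uniformly
complemented copies of the spaces $\ell_{2}^{d}$. Both results hold for real and
complex scalars (see \cite[Chapters 13 and 19]{DJT}). We use them in the
following form.

\begin{theorem}[\cite{Pi, FiTo}]
\label{dichotomy}
Every infinite-dimensional Banach space $X$ satisfies at least one of the
following conditions.
\begin{enumerate}
\item[(A)] There is $\kappa\geq1$ such that for every $d$ there are linear
operators $U:\ell_{2}^{d}\rightarrow X$ and $Q:X\rightarrow\ell_{2}^{d}$ with
$\|U\|\leq1$, $\|Q\|\leq\kappa$ and $QU=I$.

\item[(B)] For every $d$ there are $f_{1},\dots,f_{d}\in X$ such that
\begin{equation}
\frac{1}{2}\sum_{i=1}^{d}|\alpha_{i}|\leq
\Big\|\sum_{i=1}^{d}\alpha_{i}f_{i}\Big\|\leq\sum_{i=1}^{d}|\alpha_{i}|,
\qquad\alpha_{1},\dots,\alpha_{d}\in\K. \label{l1}
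\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\label{codim}
The range of $U$ in (A), and the vectors $f_{i}$ in (B), can be placed in any
subspace $Y\subset X$ of finite codimension $k$. For (A), start in dimension
$d+k$, restrict $U$ to a $d$-dimensional subspace of $U^{-1}(Y)$, and compose
$Q$ with the orthogonal projection onto it. For (B), take $(k+1)d$ vectors and
split them into $d$ groups of $k+1$. The span of each group contains a vector of
$Y$ whose coefficients have moduli summing to $1$.
\end{remark}

\section{Paths of actions}

\begin{definition}
Let $J$ be an interval and let $\rho_{t}$, $t\in J$, be actions of a group $G$
on $X$. We call $(\rho_{t})_{t\in J}$ a $\Lambda$-regular path if
\begin{equation*}
\|\rho_{t}(g)x-\rho_{s}(g)y\|\leq\Lambda\left(\|x-y\|+|t-s|\right)
\end{equation*}
for all $g\in G$, $x,y\in X$ and $s,t\in J$. For $c>0$, a $c$-chain is a finite
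sequence $(t_{0},x_{0}),\dots,(t_{k},x_{k})$ in $J\times X$ with
$t_{0}\leq\dots\leq t_{k}$, in which each move from $(t_{i},x_{i})$ to
$(t_{i+1},x_{i+1})$ is one of the following:
\begin{enumerate}
\item a turn: $t_{i+1}=t_{i}$ and $x_{i+1}=\rho_{t_{i}}(g)x_{i}$ for some
$g\in G$;

\item a drift: $\|x_{i+1}-x_{i}\|\leq c\,(t_{i+1}-t_{i})$.
\end{enumerate}
\end{definition}

Notice that a drift can be split at any intermediate time, by linear
interpolation. There is no bound on the number of turns in a chain.

\begin{theorem}
\label{gluing}
Let $(\rho_{t})_{t\geq0}$ be a $\Lambda$-regular path of actions of $G$ on $X$,
and let $c>0$ and $x_{\ast}\in X$. There is a $c^{-1}$-Lipschitzian function
$\tau:X\rightarrow[0,\infty)$ such that
\begin{equation*}
T_{g}x=\rho_{\tau(x)}(g)x
\end{equation*}
is a uniformly $\Lambda(1+c^{-1})$-Lipschitzian action of $G$. Moreover, if
$t>\tau(x)$, then there is a $c$-chain from $(0,x_{\ast})$ to $(t,x)$.
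\end{theorem}

\begin{proof}
Let $W_{t}$ be the set of all $x$ for which there is a $c$-chain from
$(0,x_{\ast})$ to $(t,x)$, and put
\begin{equation*}
\tau(x)=\inf\{t\geq0:x\in W_{t}\}.
\end{equation*}
Appending a turn shows that $W_{t}$ is invariant under $\rho_{t}$. Appending a
drift shows that if $x\in W_{t}$ and $\|y-x\|\leq c(s-t)$, then $y\in W_{s}$.
Hence $\tau$ is finite and $c^{-1}$-Lipschitzian, and $x\in W_{t}$ whenever
$t>\tau(x)$.

Fix $x\in X$ and $g\in G$, and write $t=\tau(x)$, $y=\rho_{t}(g)x$. We claim
that $\tau(y)=t$. For $s>t$ we have $x\in W_{s}$, and so
$\tau(\rho_{s}(g)x)\leq s$. Letting $s\downarrow t$ gives $\tau(y)\leq t$.
Suppose that $\tau(y)<t$. By continuity, $\tau(\rho_{s}(g)x)<s$ for some
$s\in(0,t)$. Then $\rho_{s}(g)x\in W_{s}$, and hence $x\in W_{s}$ by invariance.
This contradicts $\tau(x)=t$ and proves the claim.

It follows that $T_{h}T_{g}x=\rho_{t}(h)\rho_{t}(g)x=T_{hg}x$ for all $h\in G$,
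and clearly $T_{1}=I$. Finally,
\begin{equation*}
\|T_{g}x-T_{g}x'\|\leq\Lambda\left(\|x-x'\|+|\tau(x)-\tau(x')|\right)
\leq\Lambda(1+c^{-1})\|x-x'\|.\qedhere
\end{equation*}
\end{proof}

To get a free action it is therefore enough to find a path whose fixed points
stay away from all $c$-chains starting at $(0,x_{\ast})$. Moving the center
quickly along a line does not achieve this.

\begin{example}
Let $\rho_{t}=\sigma_{te}$, where $e\in X$, and let $y=x-te$ be the position of
a point relative to the center. Waiting for time $h$ changes $y$ to $y-he$, and
a turn by $-1$ changes $y$ to $-y$. Doing this twice brings $y$ back to its
original value. So turns cancel the motion of the center, and the drifts can be
used to reach it in finite time, however small $c$ is.
\end{example}

We now describe a way of moving the center for which such a cancellation leaves
a trace in other directions.

\begin{definition}
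Let $r>0$ and $B\geq1$. A $B$-step of size $r$ is a triple $(e,Z,\beta)$, where
$e\in X$, $\|e\|\leq r$, $Z$ is a linear subspace of $X$, and
$\beta:X\rightarrow Z$ is a $B$-Lipschitzian mapping such that
\begin{equation}
\|\beta(y)\|\leq r,\qquad\beta(\zeta y+z)=\zeta\beta(y)
\qquad(y\in X,\ z\in Z,\ \zeta\in\T). \label{beta}
\end{equation}
For $y\in X$ we denote by $V(y)$ the set of all vectors
\begin{equation}
v=ue+\sum_{i}\mu_{i}\beta(y+\zeta_{i}e)-\beta(y+ue), \label{V}
\end{equation}
where $u\in\K$, $|u|\leq1$, the sum is finite, $\zeta_{i}\in\T$,
$\mu_{i}\geq0$ and $\sum_{i}\mu_{i}=1$.
\end{definition}

Every $v\in V(y)$ lies in $Z+\K e$ and satisfies $\|v\|\leq3r$. Furthermore,
$V(\zeta y)=\zeta V(y)$ for $\zeta\in\T$.

\begin{lemma}
\label{step}
Let $(e,Z,\beta)$ be a $B$-step of size $r$ and let $p\in X$. There is a
$(1+B)^{2}$-regular path $(\rho_{t})_{0\leq t\leq2r}$ of actions of $\T$ with
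$\rho_{0}=\sigma_{p}$ and $\rho_{2r}=\sigma_{p-e}$, such that
$\rho_{t}(\zeta)x$ is continuous in $(t,\zeta,x)$ and the following holds. Let
$0<\gamma\leq1$ and $c=\gamma/(2(1+B)^{3})$, and suppose that there is a
$c$-chain from $(0,p+y)$ to $(t,x)$. Then:
\begin{enumerate}
\item[(i)] $\|x-p\|\leq\|y\|+5r$ and, for every $\zeta\in\T$,
\begin{equation*}
\|\rho_{t}(\zeta)x-x\|\geq\frac{|\zeta-1|}{1+B}
\left(\dist(y,Z+\K e)-\gamma r\right);
\end{equation*}

\item[(ii)] if $t=2r$, then $x-(p-e)=\omega(y+v+\varepsilon)$ for some
$\omega\in\T$, $v\in V(y)$ and $\varepsilon\in X$ with
$\|\varepsilon\|\leq\gamma r$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation we may take $p=0$. Put $\lambda(t)=\min\{t/r,1\}$,
$\nu(t)=\max\{t/r-1,0\}$ and
\begin{equation*}
h_{t}(x)=x+\lambda(t)\beta(x+e)+\nu(t)e.
\end{equation*}
Since $\beta$ takes values in $Z$ and is invariant under translations by $Z$,
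the mapping $h_{t}$ is a bijection, with
\begin{equation*}
h_{t}^{-1}(z)=z-\nu(t)e-\lambda(t)\beta\big(z-\nu(t)e+e\big).
\end{equation*}
Considering the intervals $[0,r]$ and $[r,2r]$ separately, we get
\begin{align*}
\|h_{t}(x)-h_{s}(x')\|&\leq(1+B)\|x-x'\|+|t-s|,\\
\|h_{t}^{-1}(z)-h_{s}^{-1}(z')\|&\leq(1+B)\left(\|z-z'\|+|t-s|\right).
\end{align*}
As $1+B\geq2$, the jointly continuous actions
\begin{equation*}
\rho_{t}(\zeta)x=h_{t}^{-1}\big(\zeta h_{t}(x)\big)
\end{equation*}
form a $(1+B)^{2}$-regular path, and $\rho_{0}=\sigma_{0}$. The mapping
$S=I+\beta$ has inverse $I-\beta$ and commutes with $\T$, and
$h_{2r}(x)=S(x+e)$. Hence $\rho_{2r}(\zeta)x=\zeta(x+e)-e$, that is,
$\rho_{2r}=\sigma_{-e}$.

Now let $(t_{i},x_{i})$ be a $c$-chain from $(0,y)$ to $(t,x)$. We may assume
that no drift has $t_{i}<r<t_{i+1}$. Let $\omega_{i}\in\T$ be the product of the
scalars used in the turns up to the $i$-th point, and put
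\begin{equation*}
w_{i}=\omega_{i}^{-1}h_{t_{i}}(x_{i}).
\end{equation*}
Then $w_{0}=y$, and a turn does not change $w_{i}$. For a drift of duration
$\Delta_{i}=t_{i+1}-t_{i}$ we have
\begin{equation*}
\|h_{t_{i+1}}(x_{i+1})-h_{t_{i+1}}(x_{i})\|\leq(1+B)c\Delta_{i}.
\end{equation*}
If this drift takes place in $[r,2r]$, it follows that
\begin{equation}
w_{i+1}=w_{i}+\frac{\Delta_{i}}{r}\,\omega_{i}^{-1}e+\varepsilon_{i},
\qquad\|\varepsilon_{i}\|\leq(1+B)c\Delta_{i}. \label{second}
\end{equation}
If it takes place in $[0,r]$, then $x_{i}-\omega_{i}w_{i}\in Z$, so that
$\omega_{i}^{-1}\beta(x_{i}+e)=\beta(w_{i}+\omega_{i}^{-1}e)$ by (\ref{beta}).
Therefore
\begin{equation}
w_{i+1}=w_{i}+\frac{\Delta_{i}}{r}\,\beta(w_{i}+\omega_{i}^{-1}e)
+\varepsilon_{i},\qquad\|\varepsilon_{i}\|\leq(1+B)c\Delta_{i}. \label{first}
\end{equation}
By (\ref{first}), $\dist(w_{i}-y,Z)\leq(1+B)cr$ as long as $t_{i}\leq r$. Hence
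replacing $\beta(w_{i}+\omega_{i}^{-1}e)$ by $\beta(y+\omega_{i}^{-1}e)$ in
(\ref{first}) adds at most $B(1+B)c\Delta_{i}$ to the error. Summing
(\ref{first}) and (\ref{second}), we obtain $h_{t}(x)=\omega w$, where
$\omega\in\T$ and
\begin{equation}
w=y+\sum_{i}\mu_{i}\beta(y+\zeta_{i}e)+ue+\varepsilon_{\ast}. \label{w}
\end{equation}
Here $\zeta_{i}\in\T$, $\mu_{i}\geq0$, $\sum_{i}\mu_{i}=\lambda(t)$,
$|u|\leq\nu(t)$ and
\begin{equation*}
\|\varepsilon_{\ast}\|\leq(1+B)^{2}ct\leq\frac{\gamma r}{1+B}.
\end{equation*}

In particular,
\begin{equation*}
\dist(y,Z+\K e)-\gamma r\leq\|h_{t}(x)\|\leq\|y\|+3r.
\end{equation*}
This gives (i), because $\|h_{t}(x)-x\|\leq2r$ and
\begin{equation*}
|\zeta-1|\,\|h_{t}(x)\|=\|h_{t}(\rho_{t}(\zeta)x)-h_{t}(x)\|
\leq(1+B)\|\rho_{t}(\zeta)x-x\|.
\end{equation*}
If $t=2r$, then $x+e=S^{-1}(\omega w)=\omega(w-\beta(w))$. By (\ref{beta}) and
(\ref{w}), $\beta(w)=\beta(y+ue+\varepsilon_{\ast})$, which differs from
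$\beta(y+ue)$ by at most $B\|\varepsilon_{\ast}\|$. This gives (ii).
\end{proof}

\section{Free actions}

We shall perform infinitely many steps, grouped into stages of geometrically
growing size. At the start of a stage, a seminorm certifies that every chain is
far from the center. The stage moves only in directions which this seminorm does
not see, and at its end the next seminorm takes over. For $0<\eta\leq1$ put
\begin{equation*}
M=\frac{8}{\eta},\qquad\gamma=\frac{\eta}{2M},\qquad R_{n}=M^{n}\quad(n\geq0).
\end{equation*}

\begin{definition}
\label{scheme}
An $(\eta,B)$-scheme in $X$ consists of
\begin{enumerate}
\item seminorms $N_{n}\leq\|\cdot\|$ on $X$, $n\geq0$;

\item a point $x_{\ast}$ with $\|x_{\ast}\|\leq4$ and
$N_{0}(x_{\ast})\geq\eta$;

\item for each $n\geq0$, a finite sequence of $B$-steps
$(e_{j},Z_{j},\beta_{j})$, $1\leq j\leq m$, of common size $r=R_{n+1}/m$, called
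the $n$-th stage (the number $m$ depends on $n$).
\end{enumerate}
Write $V_{j}(y)$ for the sets (\ref{V}) of the $j$-th step. A trajectory of the
$n$-th stage is a sequence $y_{0},\dots,y_{m}$ such that
\begin{equation}
\|y_{0}\|\leq4R_{n},\qquad N_{n}(y_{0})\geq\eta R_{n}, \label{start}
\end{equation}
and
\begin{equation*}
y_{j}=y_{j-1}+v_{j}+\varepsilon_{j},\qquad v_{j}\in V_{j}(y_{j-1}),\quad
\|\varepsilon_{j}\|\leq\gamma r.
\end{equation*}
We require that, for each $n$,
\begin{enumerate}
\item[(S1)] $N_{n}$ vanishes on $Z_{j}+\K e_{j}$ for all $j$;

\item[(S2)] $N_{n+1}(v_{1}+\dots+v_{m})\geq2\eta R_{n+1}$ for every trajectory.
\end{enumerate}
\end{definition}

Since $\|v_{j}\|\leq3r$ and $4/M+\gamma\leq1$, condition (S1) alone implies that
every trajectory satisfies
\begin{equation}
\begin{gathered}
\|y_{j}-y_{j-1}\|\leq4r,\qquad\|y_{j}\|\leq4R_{n+1},\\
N_{n}(y_{j})\geq\eta R_{n}-j\gamma r\geq\frac{\eta R_{n}}{2}.
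\end{gathered}
\label{apriori}
\end{equation}
If (S2) holds as well, then
\begin{equation}
N_{n+1}(y_{m})\geq2\eta R_{n+1}-4R_{n}-\gamma R_{n+1}\geq\eta R_{n+1}.
\label{next}
\end{equation}
Thus the last point of a trajectory satisfies (\ref{start}) with $n+1$ in place
of $n$.

We construct a scheme in each of the two cases of Theorem \ref{dichotomy}. In
the first case a stage consists of a single step, which copies one Euclidean
block into the next.

\begin{lemma}
\label{caseA}
If $X$ satisfies \textup{(A)}, then it has an $(\eta,B)$-scheme with
$\eta=1/(4\kappa)$ and $B=\kappa+M/\eta$.
\end{lemma}

\begin{proof}
Here $M=32\kappa$. Let $H_{n}=\ell_{2}^{n+1}$ and identify $H_{n+1}$ with
$\K\oplus H_{n}$. By Remark \ref{codim} we can choose inductively
$U_{n}:H_{n}\rightarrow X$ and $Q_{n}:X\rightarrow H_{n}$ with
\begin{equation*}
\|U_{n}\|\leq1,\qquad\|Q_{n}\|\leq\kappa,\qquad Q_{n}U_{n}=I,\qquad
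Q_{n}U_{n+1}=0.
\end{equation*}
Put $N_{n}(y)=|Q_{n}y|/\kappa$ and $x_{\ast}=U_{0}(1)$.

Fix $n$ and let $r=R_{n+1}$. Let $a(y)$ be the first coordinate of $Q_{n+1}y$,
and put
\begin{equation*}
\theta(y)=\Pi\Big(\frac{Q_{n}y}{\kappa\eta R_{n}}\Big),\qquad
\phi(\alpha)=\max\{0,1-|\alpha|\}\quad(\alpha\in\K).
\end{equation*}
The $n$-th stage is the step
\begin{gather*}
e=rU_{n+1}(1,0),\qquad Z=U_{n+1}(\{0\}\oplus H_{n}),\\
\beta(y)=r\,\phi\big(a(y)/r\big)\,U_{n+1}\big(0,\theta(y)\big).
\end{gather*}
Both $a$ and $Q_{n}$ vanish on $Z$, so (\ref{beta}) holds. The Lipschitz
constant of $\beta$ is at most $\kappa+r/(\eta R_{n})=B$. Condition (S1) follows
from $Q_{n}U_{n+1}=0$.

Let $y_{0}$ satisfy (\ref{start}) and put $\alpha=a(y_{0})/r$. Then
$|\theta(y_{0})|=1$ and $|\alpha|\leq4\kappa/M=1/8$. Since $a(e)=r$ and
$Q_{n}e=0$, each $v\in V(y_{0})$ has the form
\begin{equation*}
v=rU_{n+1}\big(u,\lambda\theta(y_{0})\big),\qquad
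\lambda=\sum_{i}\mu_{i}\phi(\alpha+\zeta_{i})-\phi(\alpha+u).
\end{equation*}
We have $\phi(\alpha+\zeta_{i})\leq1/8$ and $\phi(\alpha+u)\geq7/8-|u|$. Hence
$|u|+|\lambda|\geq3/4$, and
\begin{equation*}
N_{n+1}(v)=\frac{r}{\kappa}\sqrt{|u|^{2}+|\lambda|^{2}}\geq\frac{r}{2\kappa}
=2\eta R_{n+1}.
\end{equation*}
This is (S2).
\end{proof}

In the second case there may be no projections of bounded norm to work with.
Instead we use many short steps, each depending on only two linear functionals.
The gains of these steps add up by (\ref{l1}).

\begin{lemma}
\label{caseB}
If $X$ satisfies \textup{(B)}, then it has an $(\eta,B)$-scheme with
$\eta=1/320$ and $B=5+8M/\eta$.
\end{lemma}

\begin{proof}
Define $\Xi:\K\rightarrow\mathbb{R}^{4}\subset\ell_{2}^{4}$ by
\begin{equation*}
\Xi(z)=\frac{1}{\sqrt{2}}\big(\cos\re z,\ \sin\re z,\ \cos\im z,\ \sin\im z\big).
\end{equation*}
This mapping is nonexpansive and $|\Xi(z)|=1$. Since
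$\cos t\leq1-\frac{11}{24}t^{2}$ for $|t|\leq1$, we have
\begin{equation*}
\langle\Xi(z+\zeta),\Xi(z)\rangle=\frac{\cos\re\zeta+\cos\im\zeta}{2}
\leq\frac{4}{5},\qquad\zeta\in\T.
\end{equation*}
Also $\langle\Xi(z+u),\Xi(z)\rangle\geq1-|u|$. Taking the inner product with
$\Xi(z)$, we conclude that
\begin{equation}
|u|+\Big|\sum_{i}\mu_{i}\Xi(z+\zeta_{i})-\Xi(z+u)\Big|\geq\frac{1}{5}
\label{gain}
\end{equation}
for all $z,u\in\K$, $\zeta_{i}\in\T$ and convex coefficients $\mu_{i}$.

Each of our seminorms will be the maximum of the moduli of finitely many
functionals of norm one. Let $N_{0}=|\varphi|$ for some such functional
$\varphi$, and choose $x_{\ast}$ with $\|x_{\ast}\|\leq4$ and
$\varphi(x_{\ast})=1$. Suppose that
\begin{equation*}
N_{n}(y)=\max_{1\leq i\leq k}|\varphi_{i}(y)|,\qquad\|\varphi_{i}\|=1,
\end{equation*}
has been defined. We construct the $n$-th stage and $N_{n+1}$.

Write $R=R_{n}$ and $R'=R_{n+1}=MR$. Choose integers $\ell$ and $J$ such that
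\begin{equation*}
\ell\geq\frac{16kM}{\eta},\qquad J\geq256k^{2},\qquad2^{k}\text{ divides }J,
\end{equation*}
and put $m=\ell J$, $r=R'/m$. Split $\{1,\dots,m\}$ into $\ell$ consecutive
intervals of length $J$, which we call cycles. To each $j$ assign a vector
$s(j)\in\{-1,1\}^{k}$ so that every vector of signs occurs equally often in each
cycle, and let
\begin{equation*}
g_{j}=\frac{4}{\eta R}\sum_{i=1}^{k}s_{i}(j)\varphi_{i}.
\end{equation*}
Then $\|g_{j}\|\leq4k/(\eta R)$.

By Remark \ref{codim}, the kernel of $N_{n}$ contains $5m$ vectors $f_{j,l}$,
$1\leq j\leq m$, $0\leq l\leq4$, which satisfy (\ref{l1}). Let $F$ be their
span. Choose $N_{n+1}$ of the required form so that
\begin{equation}
N_{n+1}(w)\geq\frac{\|w\|}{2},\qquad w\in F. \label{norming}
\end{equation}
Define $U_{j}:\ell_{2}^{4}\rightarrow X$ by
$U_{j}\xi=\frac{1}{2}\sum_{l=1}^{4}\xi_{l}f_{j,l}$. Then $\|U_{j}\|\leq1$. Put
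$e_{j}=rf_{j,0}$ and let $Z_{j}$ be the range of $U_{j}$. Condition (S1) is
clear.

Next we choose the coordinate functionals, by the standard averaging over signs.
By (\ref{l1}) and the Hahn--Banach theorem, for each $b\in\{-1,1\}^{m}$ there is
$a^{b}\in X^{\ast}$ with $\|a^{b}\|\leq2$, $a^{b}(f_{j,0})=b_{j}$ and
$a^{b}(f_{j,l})=0$ for all $j$ and all $l\geq1$. Put
$a_{j}=2^{-m}\sum_{b}b_{j}a^{b}$. Then $\|a_{j}\|\leq2$, $a_{j}(e_{j})=r$, and
$a_{j}$ vanishes on $Z_{j}$. By Bessel's inequality,
\begin{equation}
\sum_{j=1}^{m}|a_{j}(y)|^{2}\leq2^{-m}\sum_{b}|a^{b}(y)|^{2}\leq4\|y\|^{2},
\qquad y\in X. \label{bessel}
\end{equation}

Let $A=2m/k$ and $\chi(\alpha)=\min\{1,\max\{0,A+2-|\alpha|\}\}$. For
$\theta,\alpha\in\K$ with $|\theta|\leq1$, put
\begin{equation*}
\Psi(\theta,\alpha)=\chi(\alpha)\,\theta\,\Xi(\bar{\theta}\alpha).
\end{equation*}
Then $|\Psi|\leq1$ and $\Psi(\zeta\theta,\zeta\alpha)=\zeta\Psi(\theta,\alpha)$
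for $\zeta\in\T$. The mapping $\Psi$ is $2$-Lipschitzian in $\alpha$. It is
$(A+3)$-Lipschitzian in $\theta$, because it vanishes for $|\alpha|\geq A+2$.
Define
\begin{equation*}
\beta_{j}(y)=r\,U_{j}\Psi\big(\Pi(g_{j}(y)),\,a_{j}(y)/r\big).
\end{equation*}
Both $g_{j}$ and $a_{j}$ vanish on $Z_{j}$, so (\ref{beta}) holds. The Lipschitz
constant of $\beta_{j}$ is at most
\begin{equation*}
4+r(A+3)\frac{4k}{\eta R}=4+\frac{8M}{\eta}+\frac{12kM}{\eta m}\leq B.
\end{equation*}
Thus $(e_{j},Z_{j},\beta_{j})$ is a $B$-step of size $r$.

It remains to verify (S2). Let $y_{0},\dots,y_{m}$ be a trajectory. Call an
index $j$ good if
\begin{equation*}
|g_{j}(y_{j-1})|\geq1\qquad\text{and}\qquad|a_{j}(y_{j-1})|\leq Ar=\frac{2R'}{k}.
\end{equation*}
We claim that each cycle contains at least $J/4$ good indices. Fix a cycle and
let $y$ be the point of the trajectory at its start. By (\ref{apriori}),
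$\|y\|\leq4R'$ and $|\varphi_{i}(y)|\geq\eta R/2$ for some $i$. If two vectors
of signs differ only in the $i$-th place, the corresponding sums
$\sum_{q}s_{q}\varphi_{q}(y)$ differ by $\pm2\varphi_{i}(y)$, so one of them has
modulus at least $\eta R/2$. Hence $|g_{j}(y)|\geq2$ for at least $J/2$ indices
of the cycle. By (\ref{bessel}), the inequality $|a_{j}(y)|>R'/k$ holds for at
most $64k^{2}\leq J/4$ indices. Thus at least $J/4$ indices of the cycle satisfy
both $|g_{j}(y)|\geq2$ and $|a_{j}(y)|\leq R'/k$. For every $j$ in the cycle,
(\ref{apriori}) gives $\|y_{j-1}-y\|\leq4rJ=4R'/\ell$, and therefore
\begin{equation*}
|g_{j}(y_{j-1}-y)|\leq\frac{16kM}{\eta\ell}\leq1,\qquad
|a_{j}(y_{j-1}-y)|\leq\frac{8R'}{\ell}\leq\frac{R'}{k}.
\end{equation*}
This proves the claim.

Let $j$ be good, and put $\theta=\Pi(g_{j}(y_{j-1}))$ and
$z=\bar{\theta}a_{j}(y_{j-1})/r$. Then $|\theta|=1$. Since $g_{j}(e_{j})=0$,
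$a_{j}(e_{j})=r$ and $\chi(\alpha)=1$ for $|\alpha|\leq A+1$, we have
\begin{equation*}
\beta_{j}(y_{j-1}+ue_{j})=r\theta\,U_{j}\Xi(z+\bar{\theta}u),\qquad|u|\leq1.
\end{equation*}
Consequently,
\begin{equation*}
v_{j}=r\big(uf_{j,0}+\theta U_{j}\xi\big),\qquad
\xi=\sum_{i}\mu_{i}\Xi(z+\bar{\theta}\zeta_{i})-\Xi(z+\bar{\theta}u).
\end{equation*}
By (\ref{gain}), the moduli of the coefficients of $v_{j}$ with respect to
$f_{j,0},\dots,f_{j,4}$ add up to at least $r(|u|+|\xi|/2)\geq r/10$. For every
$j$, good or not, $v_{j}$ lies in the span of $f_{j,0},\dots,f_{j,4}$. There are
at least $m/4$ good indices, so (\ref{l1}) and (\ref{norming}) give
\begin{equation*}
N_{n+1}(v_{1}+\dots+v_{m})\geq\frac{1}{2}\cdot\frac{1}{2}\cdot\frac{m}{4}
\cdot\frac{r}{10}=\frac{R'}{160}=2\eta R'.\qedhere
\end{equation*}
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $X$ be an infinite-dimensional real or complex Banach space. There exist
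$L,\delta>0$ and a continuous, uniformly $L$-Lipschitzian action
$\{T_{\zeta}:\zeta\in\T\}$ on $X$ such that
\begin{equation}
\|T_{\zeta}x-x\|\geq\delta\,|\zeta-1|\,(1+\|x\|),\qquad x\in X,\ \zeta\in\T.
\label{free}
\end{equation}
In particular, the action is free and has compact orbits. If $X$ satisfies
\textup{(A)}, then $L$ and $\delta$ can be chosen to depend only on $\kappa$. If
$X$ satisfies \textup{(B)}, they can be chosen to be absolute constants.
\end{theorem}

\begin{proof}
By Theorem \ref{dichotomy} and Lemmas \ref{caseA} and \ref{caseB}, the space $X$
has an $(\eta,B)$-scheme. List the steps of all its stages in order. Starting
from the center $0$, apply Lemma \ref{step} to each step in turn, at the center
where the preceding one ended, and concatenate the resulting paths. The $n$-th
stage takes time $2R_{n+1}$. Hence we obtain a $(1+B)^{2}$-regular path
$(\rho_{t})_{t\geq0}$, defined on the whole half-line. Every center $p$ reached
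up to the end of the $n$-th stage satisfies
\begin{equation*}
\|p\|\leq R_{1}+\dots+R_{n+1}\leq2R_{n+1}.
\end{equation*}

Put $c=\gamma/(2(1+B)^{3})$ and consider a $c$-chain from $(0,x_{\ast})$ to
$(t,x)$. Split its drifts at the times where one step ends and the next begins.
At these times we look at the position of the chain relative to the current
center. The initial position $x_{\ast}$ satisfies (\ref{start}) with $n=0$.
Suppose that the position $y_{0}$ at the start of the $n$-th stage satisfies
(\ref{start}). By Lemma \ref{step}(ii) and the identity
$V_{j}(\omega y)=\omega V_{j}(y)$, the positions after the steps of this stage
completed by the chain are $\omega_{j}y_{j}$, where $\omega_{j}\in\T$ and
$y_{0},y_{1},\dots$ is an initial part of a trajectory. If the stage is
completed, then by (\ref{apriori}) and (\ref{next}) the position at the start of
the next stage again satisfies (\ref{start}). By induction, this description
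holds in all stages met by the chain.

Suppose that $t$ belongs to the $j$-th step of the $n$-th stage. By (S1) and
(\ref{apriori}),
\begin{equation*}
\dist(y_{j-1},Z_{j}+\K e_{j})-\gamma r\geq N_{n}(y_{j-1})-\gamma r
\geq\eta R_{n}-j\gamma r\geq\frac{\eta R_{n}}{2}.
\end{equation*}
Hence Lemma \ref{step}(i) yields
\begin{equation*}
\|\rho_{t}(\zeta)x-x\|\geq\frac{\eta R_{n}}{2(1+B)}\,|\zeta-1|,\qquad
\|x\|\leq2R_{n+1}+4R_{n+1}+5r\leq11R_{n+1}.
\end{equation*}
Since $1+\|x\|\leq12MR_{n}$, we obtain
\begin{equation}
\|\rho_{t}(\zeta)x-x\|\geq\delta\,|\zeta-1|\,(1+\|x\|),\qquad
\delta=\frac{\eta}{24M(1+B)}. \label{chainfree}
\end{equation}

Now apply Theorem \ref{gluing}. The action
$T_{\zeta}x=\rho_{\tau(x)}(\zeta)x$ is continuous in $(\zeta,x)$ and uniformly
$L$-Lipschitzian with $L=(1+B)^{2}(1+c^{-1})$. For every $x\in X$, inequality
(\ref{chainfree}) holds for all $t>\tau(x)$. Letting $t\downarrow\tau(x)$ gives
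(\ref{free}). The last assertion follows from the values of $\eta$ and $B$ in
Lemmas \ref{caseA} and \ref{caseB}.
\end{proof}

\section{Periodic mappings without fixed points}

Taking $\zeta=-1$ in Theorem \ref{main} and recalling Smith's theorem, we obtain
a characterization of finite dimension.

\begin{corollary}
\label{smith}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is finite-dimensional;

\item every Lipschitzian involution $T:X\rightarrow X$ has a fixed point;

\item every Lipschitzian involution $T:X\rightarrow X$ satisfies
$\inf_{x\in X}\|Tx-x\|=0$.
\end{enumerate}
\end{corollary}

Thus there is no infinite-dimensional Banach space in which the restriction on
$L$ in the theorem of Goebel and Z\l otkiewicz can be dropped. In complex spaces
we get all periods, with one Lipschitz constant.

\begin{corollary}
\label{periods}
Let $X$ be an infinite-dimensional complex Banach space. There is $L$ such that
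for every $n\geq2$ there exists an $n$-periodic mapping $T:X\rightarrow X$ whose
iterates are all $L$-Lipschitzian and whose orbits all have exactly $n$ points.
Furthermore, $X$ carries a uniformly $L$-Lipschitzian continuous flow in which
every point has least period $2\pi$.
\end{corollary}

\begin{proof}
Take $T=T_{\zeta}$ with $\zeta=e^{2\pi i/n}$, and the flow
$t\mapsto T_{e^{it}}$.
\end{proof}

Cyclic groups give arbitrary finite groups by the usual coinduction of actions.

\begin{corollary}
\label{finite}
Suppose that $X$ has an infinite-dimensional complemented subspace $Y$
isomorphic to $Y\oplus Y$. Then every finite group $G$ has a free uniformly
Lipschitzian action on $X$.
\end{corollary}

\begin{proof}
Regard $Y$ as a real space. It is isomorphic to its complexification. Hence, by
Corollary \ref{periods}, for each $g\in G\setminus\{1\}$ the cyclic group $C$
generated by $g$ has a free uniformly Lipschitzian action $\{S_{h}:h\in C\}$ on
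$Y$. Let $E_{g}$ be the set of functions $f:G\rightarrow Y$ such that
$f(ha)=S_{h}f(a)$ for all $h\in C$ and $a\in G$. The group $G$ acts on $E_{g}$
by $(T_{b}f)(a)=f(ab)$. Evaluation at representatives of the cosets $Ca$
identifies $E_{g}$ with a finite power of $Y$. Each coordinate of $T_{b}f$ is
obtained by applying some $S_{h}$ to a coordinate of $f$, so the action is
uniformly Lipschitzian. The mapping $T_{g}$ has no fixed point, since
$(T_{g}f)(1)=S_{g}f(1)\neq f(1)$.

The diagonal action on $\prod_{g\neq1}E_{g}$ is therefore free. This product is
a finite power of $Y$, hence isomorphic to $Y$. It remains to let $G$ act
trivially on a complement of $Y$.
\end{proof}

Corollary \ref{finite} applies to every infinite-dimensional hyperconvex Banach
space, since such a space contains a complemented copy of $\ell_{\infty}$. So on
these spaces the conclusion of the theorem of Wi\'{s}nicki and Wo\'{s}ko fails,
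for large $L$, for every nontrivial finite group.

Our last application concerns the rotative mappings of K. Goebel and M. Koter
\cite{GoKo}. For $n\geq2$ and $0\leq a<n$, a mapping $T$ is $(a,n)$-rotative if
$\|T^{n}x-x\|\leq a\|Tx-x\|$ for all $x$. Let $\gamma_{n}^{X}(a)$ be the infimum
of the numbers $L$ for which some nonempty closed convex subset of $X$ has an
$L$-Lipschitzian $(a,n)$-rotative self-mapping without fixed points, with
$\inf\emptyset=\infty$. These constants are greater than $1$; see
\cite{GoKi, KaKo} for estimates and for the problem of their finiteness when $a$
is small. An $n$-periodic mapping is $(a,n)$-rotative for every $a$, so
Corollaries \ref{smith} and \ref{periods} give the following.

\begin{corollary}
Let $X$ be an infinite-dimensional Banach space. Then $\gamma_{n}^{X}(a)$ is
bounded by a constant depending only on $X$, for all even $n$ and all
$a\in[0,n)$. If $X$ is complex, the same holds for all $n\geq2$.
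\end{corollary}

\begin{remark}
\label{open}
Three questions are not answered by our proof.
\begin{enumerate}
\item Does the unit ball of every infinite-dimensional Banach space admit a
fixed-point-free Lipschitzian involution? Our construction uses unbounded scales
in an essential way. For the ball, it does not replace the results of \cite{Zh}.

\item Does every infinite-dimensional real Banach space admit a fixed-point-free
Lipschitzian mapping of period $3$? Our argument starts from the action of the
scalars, and in the real case this gives only period $2$.

\item Can the constant $L$ in Theorem \ref{main} be made independent of $X$? We
have shown this for the spaces satisfying (B), and we have not tried to optimize
its value.
\end{enumerate}
\end{remark}

\end{document}
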